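\documentclass[12pt,leqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{remark}[para]{Remark}
\newtheorem{example}[para]{Example}
\newtheorem{fact}[para]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{SpaceThm}{Theorem \ref{space}}
\newtheorem*{GroupThm}{Theorem \ref{groups}}
\newtheorem*{ExistThm}{Theorem \ref{existence}}
\numberwithin{equation}{para}

\newcommand\cals{\mathcal{S}}
\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Isom}{Isom}

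\begin{document}

\title{When the hyperbolic Delaunay tessellation is locally finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The locally finite subsets of $\HH^n$ whose Delaunay tessellation is a locally finite polyhedral decomposition of $\HH^n$ are characterized by a condition on horospheres, with no symmetry assumed. For a finite union of orbits of an arbitrary discrete group, the Delaunay tessellation is shown to be locally finite exactly when the group is geometrically finite and the closed convex hull of the set is a polyhedron. The groups admitting such a set with full-dimensional hull are determined.
\end{abstract}

\maketitle

The main theorems of this paper give necessary and sufficient conditions for the Delaunay tessellation of an infinite set $\cals\subset\HH^n$ to be a locally finite complex. The tessellation is obtained by projecting faces of the convex hull of $\cals$ in Minkowski space. This method is due to Epstein--Penner \cite{EP}, and was adapted to finite subsets of closed manifolds by N\"a\"at\"anen--Penner \cite{NP} and Charney--Davis--Moussong \cite{CDM}. DeBlois proved that for any locally finite set invariant under a torsion-free lattice it yields a locally finite polyhedral decomposition of $\HH^n$, characterized by empty balls and horoballs \cite[Theorem 6.23]{DeB}. He also showed that for general locally finite sets, cells may accumulate and their faces may fail to be cells \cite[\S 4]{DeB}.

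Our first theorem replaces lattice invariance with a hypothesis that is also necessary. Say a sphere, horosphere or equidistant hypersurface $\Sigma$ \textit{supports} $\cals$ if it meets $\cals$ and the interior of the convex region that it bounds does not. Recall that a horosphere is intrinsically a Euclidean space.

\newcommand\SpaceText{For a non-empty, locally finite set $\cals\subset\HH^n$, $n\geq 2$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The Delaunay cells of $\cals$ are convex polyhedra and form a locally finite cover of $\HH^n$.
\item Every horosphere $\Sigma$ that supports $\cals$ is the Euclidean convex hull of $\Sigma\cap\cals$.
\end{enumerate}
When these hold:
\begin{enumerate}[\rm(1)]
\item The cells form a complex with vertex set $\cals$.
\item The cells are exactly the convex hulls in $\HH^n$ of the sets $\Sigma\cap\cals$, for spheres and horospheres $\Sigma$ that support $\cals$. Each lies in the ball or horoball bounded by $\Sigma$.
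\item Spheres give compact cells, and horospheres give non-compact $n$-cells.
\end{enumerate}}
\begin{SpaceThm}\SpaceText\end{SpaceThm}

Here \textit{complex} means that faces of cells are cells, and that two cells have empty intersection or meet in a common face. As in \cite{DeB}, a \textit{convex polyhedron} is an intersection of half-spaces whose bounding hyperplanes form a locally finite family. DeBlois's theorem follows in a few lines, for lattices with or without torsion (Corollary \ref{lattices}).

Our second theorem treats finite subsets of all complete hyperbolic orbifolds $\HH^n/\Gamma$, of finite or infinite volume. Call $\cals$ \textit{co-finite} for $\Gamma$ if it is a non-empty finite union of $\Gamma$-orbits. In infinite volume the cells need not cover $\HH^n$. They may have equidistant circumspheres, and they need not be closed.

\newcommand\GroupText{Let $\Gamma<\Isom(\HH^n)$ be discrete and let $\cals$ be co-finite for $\Gamma$. The following are equivalent.
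\begin{enumerate}[\rm(a)]
\item The Delaunay tessellation of $\cals$ is locally finite in $\HH^n$.
\item Each point of $\cals$ lies in finitely many Delaunay cells.
\item $\Gamma$ is geometrically finite, and the closed convex hull of $\cals$ in $\HH^n$ is a convex polyhedron.
\end{enumerate}
When these hold:
\begin{enumerate}[\rm(1)]
\item The cells form a complex with vertex set $\cals$ and finitely many $\Gamma$-orbits. Their union is the convex hull of $\cals$.
\item The cells are exactly the convex hulls of the sets $\Sigma\cap\cals$, for spheres, horospheres and equidistant hypersurfaces $\Sigma$ that support $\cals$.
\item The stabilizer of a cell $C$ is geometrically finite and has finitely many orbits of vertices in $C$. The closure of $C$ is a convex polyhedron, obtained by adjoining to $C$ the convex hull of the stabilizer's limit set.
\item Each parabolic fixed point $\lambda$ is the center of a unique supporting horosphere. Its cell is non-compact and invariant under the stabilizer of $\lambda$.
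\end{enumerate}}
\begin{GroupThm}\GroupText\end{GroupThm}

Neither half of (c) implies the other; see Example \ref{bad}. We also determine the groups to which the theorem applies.

\newcommand\ExistText{For a discrete group $\Gamma<\Isom(\HH^n)$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Some co-finite set contained in no hyperplane has a locally finite Delaunay tessellation.
\item $\Gamma$ is geometrically finite, and each parabolic element has a non-trivial power that acts by a translation on its invariant horospheres.
\item There is a co-finite set $\cals_0$ such that for every co-finite $\cals\supset\cals_0$, the Delaunay tessellation of $\cals$ is a locally finite complex of convex polyhedra whose union is the closed convex hull of $\cals$.
\end{enumerate}}
\begin{ExistThm}\ExistText\end{ExistThm}

The condition on parabolics is automatic for $n\leq 3$, but not for $n\geq4$.

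Several other works go beyond lattices. Akiyoshi--Sakuma \cite{AS} studied the Epstein--Penner hull in infinite volume, and Gu\'eritaud \cite{Gue} determined it for quasi-Fuchsian punctured-torus groups, where the decomposition is usually infinite. Lutz \cite{Lutz} constructed weighted Delaunay tessellations of finite-type surfaces with decorated cone points, cusps and flares. Prosanov \cite[\S 3.2]{Pro} used a convex hull construction to decompose certain compact $3$-manifolds with polyhedral boundary; this is the closest precedent we know for the implication (c)$\Rightarrow$(a) of Theorem \ref{groups}. Delaunay triangulations of suitably dense configurations in arbitrary hyperbolic manifolds appear in \cite{GLLN}, and Gusakova--Spanos \cite{GS} give a horoball condition ensuring that weighted Voronoi cells are bounded. That finite-sided fundamental domains force geometrical finiteness goes back to Beardon--Maskit \cite{BM} and Bowditch \cite{Bow}. Proposition \ref{GF} is a version of that implication, which we prove in the form we need.

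The proof in \cite{DeB} perturbs support planes. We work instead with the tangent cone of the hull at a point $s\in\cals$. Its quotient by a limit point $\lambda$ of $\cals$ is a Euclidean cone at $s$, visible in the upper half-space model with $\lambda=\infty$. This gives a criterion for arbitrary locally finite sets, Theorem \ref{criterion}. It is a hyperbolic counterpart of Voigt's theorem that a Euclidean Voronoi cell is finite-sided exactly when the cone of directions to the other sites is finitely generated \cite{Voigt}, and the compactness argument behind it resembles that of Voigt--Weis \cite{VW}.

Section \ref{prelim} fixes conventions, Section \ref{vertex} proves the criterion, and Section \ref{all} deduces Theorem \ref{space}. Section \ref{orbifolds} proves Theorem \ref{groups}. There the criterion is verified by applying Dickson's lemma to the distances from $\cals$ to the walls of its convex hull. Section \ref{examples} contains Theorem \ref{existence}, corollaries and examples.

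\section{Conventions, and some convexity}\label{prelim}

On $\RR^{n+1}$ put $\ip xy=x_0y_0-x_1y_1-\dots-x_ny_n$, the negative of the form in \cite{DeB}. Then $\HH^n=\{x\,|\,\ip xx=1,\ x_0>0\}$ and $\cosh d(x,y)=\ip xy$. A non-zero vector $v$ is \textit{time-like}, \textit{light-like} or \textit{space-like} as $\ip vv$ is positive, zero or negative. We represent ideal points by light-like vectors with $v_0>0$, up to positive scale. For time-like $x$ with $x_0>0$ let $r(x)=x/\sqrt{\ip xx}$; this map takes segments to geodesic segments. A half-space of $\HH^n$ has the form $\{\ip xw\geq0\}$ for a unique \textit{normal} $w$ with $\ip ww=-1$, and on it $\ip xw=\sinh d(x,w^\perp)$.

Given an ideal point $\lambda$, choose linear coordinates $v=(\alpha,\xi,\beta)\in\RR\times\RR^{n-1}\times\RR$ with $\ip vv=\alpha\beta-|\xi|^2$ and $\lambda=(0,0,2)$. The map
$$(x,t)\mapsto t^{-1}(1,x,|x|^2+t^2)$$
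identifies the upper half-space $\RR^{n-1}\times(0,\infty)$ with $\HH^n$. It sends $\infty$ to $\lambda$, and the ideal point $(x,0)$ corresponds to $(1,x,|x|^2)$. We call this the \textit{$\lambda$-model}. The \textit{height} of $p=(x,t)$ is $t=1/\ip p\lambda$, and its \textit{vertical projection} is $\pi(p)=x$. A hyperplane $w^\perp$ is vertical exactly when $\ip\lambda w=0$. In that case $\ip{(x,t)}w=f_w(x)/t$ for a non-constant affine function $f_w$.

In a vector space, $\co A$ and $\cone A$ denote the sets of convex and of non-negative combinations of points of $A$. The \textit{tangent cone} of a convex set $A$ at $x\in A$ is $T_xA=\cone(A-x)$. Finitely generated cones are the same as finite intersections of closed linear half-spaces \cite[\S 19]{Roc}; in particular they are closed.

\begin{lemma}\label{cones}
If $T=\cone\{v_1,\dots,v_k\}$, there is a constant $c$ such that each $v\in T$ can be written $\sum a_jv_j$ with $a_j\geq 0$ and $\sum a_j\leq c|v|$. If $A$ is convex and $T_xA$ is finitely generated, then $A$ agrees with $x+T_xA$ near $x$.
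\end{lemma}

\begin{proof}
By Carath\'eodory's theorem $v$ is a non-negative combination of linearly independent $v_j$. There are finitely many independent subsets, and for each the coefficients are linear in $v$. For the second assertion scale the generators so that $x+v_j\in A$. Then $x+v\in A$ whenever $v\in T_xA$ and $c|v|\leq1$.
\end{proof}

A \textit{face} of a convex set, in $\RR^{n+1}$ or $\HH^n$, is a non-empty intersection with a supporting hyperplane. An \textit{extreme subset} is a convex subset that contains the endpoints of every segment of the set whose interior it meets. Faces are extreme subsets, and so are extreme subsets of extreme subsets.

Let $Q\subset\HH^n$ be closed and convex with non-empty interior. Call $Q$ \textit{locally polyhedral} if near each point it agrees with a finite intersection of half-spaces. Its faces then form a locally finite family, and $Q$ is the intersection of the half-spaces determined by its $(n-1)$-dimensional faces, or \textit{facets}. It is a polyhedron exactly when the hyperplanes of its facets are also locally finite. Note that $Q$ is locally polyhedral as soon as $\partial Q$ is locally contained in finitely many hyperplanes. For in the Klein model these cut a small cube into finitely many polytopes, and $Q$ meets the cube in a convex union of some of them.

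\begin{lemma}\label{shadow}
Let $Q$ be a polyhedron, defined by a locally finite family of half-spaces with set of normals $W$. Let $\lambda$ be an ideal point of $Q$, and put $W_\lambda=\{w\in W\,|\,\ip\lambda w=0\}$. If $\ip v\lambda>0$ and $\ip vw\geq0$ for all $w\in W_\lambda$, then $v+t\lambda\in\cone Q$ for large $t$. Thus in the $\lambda$-model $\pi(Q)$ is the closed set $\bigcap_{w\in W_\lambda}\{f_w\geq0\}$.
\end{lemma}

\begin{proof}
After adding a multiple of $\lambda$ and rescaling we may take $v\in\HH^n$. We have $\ip\lambda w\geq0$ for all $w\in W$. Only finitely many $w\in W$ have $\ip vw<0$, since their hyperplanes meet a fixed segment from $v$ to $Q$. Each of these has $\ip\lambda w>0$.
\end{proof}

From now on $\cals\subset\HH^n$ is non-empty and locally finite, and $\Lambda=\Lambda(\cals)$ is its set of ideal accumulation points. We write $N_0(\cals)=\HH^n\cap\cone\cals$ for its convex hull in $\HH^n$, $N(\cals)$ for the closure of $N_0(\cals)$, and $\Hull(\cals)$ for the closure of $\co\cals$ in $\RR^{n+1}$.

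\begin{lemma}\label{hulls}
$N(\cals)=\HH^n\cap\cone(\cals\cup\Lambda)$, and its set of ideal points is $\Lambda$. Moreover $\Hull(\cals)=\co\cals+\cone\Lambda$.
\end{lemma}

\begin{proof}
Rescaled to have initial entry $1$, the vectors of $\cals\cup\Lambda$ form a compact set. So $\cone(\cals\cup\Lambda)$ is closed, and is the closure of $\cone\cals$. A light-like vector in it represents a point of $\Lambda$, since a positive combination of two independent vectors of $\cals\cup\Lambda$ is time-like. In the same way, the closure of $\cone(\cals\times\{1\})$ in $\RR^{n+2}$ is generated by $\cals\times\{1\}$ and $\Lambda\times\{0\}$. Intersecting it with $\RR^{n+1}\times\{1\}$ gives the last assertion.
\end{proof}

\section{The Delaunay tessellation near a vertex}\label{vertex}

\begin{definition}[{\cite[Definition 3.1]{DeB}}]
A point of $\Hull(\cals)$ is \textit{visible} if no smaller positive multiple of it lies in $\Hull(\cals)$. The \textit{Delaunay cells} of $\cals$ are the sets $r(F)$, for faces $F$ of $\Hull(\cals)$ that consist of visible points.
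\end{definition}

The map $r$ is injective on the visible points. Say a vector $u$ \textit{supports} $\cals$ if $\ip su\geq1$ for all $s\in\cals$ and the set $\cals_u=\{s\in\cals\,|\,\ip su=1\}$ is non-empty. The locus $\{x\in\HH^n\,|\,\ip xu=1\}$ is then a sphere (possibly a point), horosphere or equidistant hypersurface as $u$ is time-like, light-like or space-like. It bounds the convex region $B_u=\{\ip xu\leq1\}$, and every supporting hypersurface in the sense of the introduction arises this way \cite[\S 1]{DeB}. For such $u$, the face
$$F_u=\{x\in\Hull(\cals)\,|\,\ip xu=1\}$$
consists of visible points. So $C_u=r(F_u)$ is a Delaunay cell. It lies in $B_u$, because $\ip xx\geq1$ on $\Hull(\cals)$.

Let $H=[1,\infty)\cdot\Hull(\cals)=\co\cals+\cone(\cals\cup\Lambda)$. Each $F_u$ is also a face of $H$. The tangent cone of $H$ at $s\in\cals$ is
$$T_s=\cone\big(\{s\}\cup(\cals-s)\cup\Lambda\big).$$
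A vector $u$ supports $\cals$ with $s\in\cals_u$ exactly when $\ip su=1$ and $\ip\cdot u\geq0$ on $T_s$. In that case $\cone(F_u-s)=T_s\cap u^\perp$.

\begin{definition}
For $\lambda\in\Lambda$, regard $\cals$ and $\Lambda-\{\lambda\}$ as subsets of $\RR^n$ by means of the $\lambda$-model. Let $e$ be the upward unit vector, and for $s\in\cals$ put
$$\Omega_\lambda=\co\big(\cals\cup(\Lambda-\{\lambda\})\big)+\cone\{-e\},\qquad E_\lambda(s)=T_s\Omega_\lambda\subset\RR^n.$$
Thus $E_\lambda(s)$ is generated by $-e$ and the Euclidean vectors from $s$ to the points of $\cals\cup(\Lambda-\{\lambda\})$.
\end{definition}

\begin{lemma}\label{local}
Let $s\in\cals$.
\begin{enumerate}[\rm(1)]
\item For $\lambda\in\Lambda$ there is a linear map $\RR^{n+1}\to\RR^n$ with kernel $\RR\lambda$ that takes $T_s$ onto $E_\lambda(s)$. Up to positive scale it takes $s$ to $-e$, and $s'-s$ and $\mu\in\Lambda-\{\lambda\}$ to the Euclidean vectors from $s$ to $s'$ and to $\mu$.
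\item $\lambda\in\Lambda$ spans an extreme ray of $T_s$ if and only if $E_\lambda(s)$ contains no line.
\item $T_s$ is finitely generated if and only if $E_\lambda(s)$ is for every $\lambda\in\Lambda$.
\item If $s$ lies in finitely many Delaunay cells then $T_s$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose the $\lambda$-model so that $s=(0,1)$ and use $(\alpha,\xi,\beta)\mapsto(\xi,-\alpha)$. If $s'=(x,t)$ then $s'-s$ maps to $(x,t-1)/t$, and the ideal point $(x,0)$ maps to $(x,-1)$.

The function $\ip\cdot s$ is positive on the non-zero generators of $T_s$. Rescale them so that it equals $1$. They then form a compact set $X$ whose accumulation points lie in $\Lambda$, and $T_s$ is the cone on the compact convex set $P=\co X$. For $\lambda\in\Lambda$ scaled in this way, $T_\lambda P=(T_s+\RR\lambda)\cap s^\perp$, which is isomorphic to $E_\lambda(s)$. A point of a convex set is extreme exactly when its tangent cone contains no line, so (2) follows.

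One direction of (3) is immediate from (1). If every $E_\lambda(s)$ is finitely generated, then by Lemma \ref{cones} each $\lambda\in\Lambda$ has a neighborhood containing no extreme point of $P$ other than $\lambda$ itself. The extreme points lie in $X$ and so have no accumulation point. Hence $P$ is a polytope.

For (4), let $p\neq s$ be an exposed point of $P$, that is, a one-point face. There is a vector $u$ with $\ip su=1$ that is non-negative on $T_s$ and vanishes there only on the ray through $p$. Then $F_u$ is a segment or half-line leaving $s$ in the direction $p$. Distinct $p$ give distinct cells, so $P$ has finitely many exposed points. These are dense among the extreme points \cite[Theorem 18.6]{Roc}, so $P$ is a polytope.
\end{proof}

\begin{definition}
$\cals$ has \textit{finite type} if each $T_s$ is generated by $s$ and finitely many vectors $s'-s$ with $s'\in\cals$. Equivalently, each $T_s$ is finitely generated and has no light-like extreme ray.
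\end{definition}

\begin{proposition}\label{structure}
Suppose $\cals$ has finite type.
\begin{enumerate}[\rm(1)]
\item The Delaunay cells are exactly the $C_u$, for $u$ supporting $\cals$, and $C_u=N_0(\cals_u)$.
\item They form a complex with vertex set $\cals$, and their relative interiors partition $N_0(\cals)$.
\item Each point of $N_0(\cals)$ has a neighborhood that meets finitely many cells.
\item Each $\cals_u$ has finite type, and $\overline{C_u}-C_u=\HH^n\cap\cone\Lambda(\cals_u)\subset u^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $F_u$ is closed and convex and contains no line, so it is generated by its extreme points and the directions of its extreme half-lines \cite[Theorem 18.5]{Roc}. By Lemma \ref{hulls} its extreme points lie in $\cals_u$. An extreme half-line would start at some $s\in\cals_u$ and span an extreme ray of $T_s$. Its direction cannot be $s$, since $\ip su\neq0$. Nor can it be a space-like vector $s'-s$, since $F_u$ consists of time-like vectors. Thus $F_u=\co\cals_u$ and $C_u=N_0(\cals_u)$.

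Let $x$ be visible. Write it as in Lemma \ref{hulls}, and let $s\in\cals$ occur with positive coefficient. Then $x+\epsilon(x-s)\in H$ for small $\epsilon>0$, so $T=T_xH$ equals $T_s+\RR(x-s)$ and is finitely generated. Choose $u$ that is non-negative on $T$ and vanishes there exactly on the subspace $T\cap-T$. We have $x\in T$, and $-x\notin T$ by visibility, so we may scale $u$ to have $\ip xu=1$. Then $u$ supports $\cals$, and $x$ lies in the relative interior of $F_u$ because $\cone(F_u-x)=T\cap-T$.

Extreme subsets whose relative interiors meet are equal. So every non-empty extreme subset of $\Hull(\cals)$ that consists of visible points is some $F_u$. This proves (1) and the partition statement. A face of $C_u$ has the form $r(F_u\cap w^\perp)$ with $w$ non-negative on $F_u$, so it too is a cell. Since $F_u\cap F_{u'}=F_u\cap(u'-u)^\perp$ and $u'-u$ is non-negative on $F_u$, cells that meet do so in a common face. Taking $u=s$ shows that each $s\in\cals$ is a cell. This proves (2).

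For (3) keep $x$, $T$ and $u$ as above. By Lemma \ref{cones}, $H$ agrees with $x+T$ on a neighborhood of $x$, which therefore meets finitely many faces of $H$. It suffices to show that as $y\in\cone H$ tends to $x$, so does the visible point $\tau y$ on its ray. Since $y-x\in T+\RR x$, Lemma \ref{cones} gives $y-x=v+ax$ with $v\in T$ and $|v|+|a|\to0$. So $y/(1+a)=x+v/(1+a)$ eventually lies in $H$. Hence $1/\ip yu\leq\tau\leq1/(1+a)$, and $\tau\to1$.

For (4) let $s\in\cals_u$. The cone $T_s\cap u^\perp$ is generated by finitely many $s'-s$ with $s'\in\cals_u$, and contains $\cals_u-s$ and $\Lambda(\cals_u)$. So $\cals_u$ has finite type. By Lemma \ref{hulls}, a point of $\overline{C_u}$ is either a multiple of a point of $\Hull(\cals_u)=F_u$ or lies in $\cone\Lambda(\cals_u)\subset u^\perp$. Conversely $\HH^n\cap\cone\Lambda(\cals_u)$ lies in $\overline{C_u}$, and it misses $C_u$ since $\ip\cdot u>0$ there.
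\end{proof}

\begin{theorem}\label{criterion}
For a non-empty, locally finite set $\cals\subset\HH^n$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Each point of $\cals$ lies in finitely many Delaunay cells, and all $1$-cells are compact.
\item $\cals$ has finite type.
\item For all $s\in\cals$ and $\lambda\in\Lambda$, the cone $E_\lambda(s)$ is finitely generated and contains a line.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{local} gives (b)$\Leftrightarrow$(c). Proposition \ref{structure} gives (b)$\Rightarrow$(a), since a line of $\RR^{n+1}$ meets $\HH^n$ at most twice. If (a) holds then each $T_s$ is finitely generated. A light-like extreme ray would be $T_s\cap u^\perp$ for some supporting $u$, and $C_u$ would be a geodesic ray. So (b) holds.
\end{proof}

\section{Tessellating all of hyperbolic space}\label{all}

\begin{theorem}\label{space}\SpaceText\end{theorem}

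\begin{proof}
Assume (b). No space-like vector $u$ supports $\cals$. Otherwise, for $s\in\cals_u$, the open segment from $s$ to $u$ would contain a light-like vector $\lambda$. This would support $\cals$ with $\cals_\lambda=\{s\}$, contrary to (b).

Fix $s\in\cals$ and $\lambda\in\Lambda$. By Lemma \ref{local}(1), a linear function that is non-negative on $E_\lambda(s)$ is given by a vector $u\in\lambda^\perp$ that is non-negative on $T_s$. For $\epsilon>0$ a positive multiple of $u+\epsilon s$ supports $\cals$. So $u$ is not space-like, and it is therefore a non-negative multiple of $\lambda$. If $u=0$ is the only possibility then $E_\lambda(s)=\RR^n$. Otherwise $s$ has maximal height in the $\lambda$-model, and by (b) $E_\lambda(s)$ is the closed lower half-space. By Theorem \ref{criterion}, $\cals$ has finite type.

A horoball centered outside $\Lambda$ contains finitely many points of $\cals$. So an ideal point outside $\Lambda$ would be the center of a supporting horosphere that meets $\cals$ in a finite set, contrary to (b). Thus $N(\cals)=\HH^n$ by Lemma \ref{hulls}, and the dense convex subset $N_0(\cals)$ is also $\HH^n$. Proposition \ref{structure} now shows that the cells form a locally finite cover of $\HH^n$ satisfying (1) and (2).

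If $u$ is time-like then $\cals_u$ is finite and $C_u$ is a compact polyhedron. Let $\lambda$ be a light-like supporting vector. By (b), $\cals_\lambda$ is infinite and lies in no hyperplane. So $C_\lambda$ is non-compact and $n$-dimensional, and it is closed by Proposition \ref{structure}(4). Its boundary is a union of lower-dimensional cells, so it is locally polyhedral. Suppose the hyperplanes of infinitely many of its facets meet a compact set. After passing to a subsequence their normals $w_i$ converge to a normal $w$ that is non-negative on $\cals_\lambda$. These facets have vertices $s_i\in\cals_\lambda$, which tend to $\lambda$ by local finiteness. From $\ip{s_i}{w_i}=0$ we get $\ip\lambda w=0$. So $\cals_\lambda$ lies in a vertical half-space, contrary to (b). Hence $C_\lambda$ is a polyhedron, and (a) and (3) hold.

Now assume (a). Each $E_\lambda(s)$ is finitely generated by Lemma \ref{local}, hence closed. The cells lie in $N(\cals)$, so $\Lambda$ is the whole sphere at infinity. Thus $E_\lambda(s)$ contains the open lower half-space, and so also the closed one. By Theorem \ref{criterion}, $\cals$ has finite type.

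Let $\lambda$ be a light-like supporting vector, and put $P=\co\pi(\cals_\lambda)$ in the $\lambda$-model. For $s\in\cals_\lambda$, the generators of $E_\lambda(s)$ point strictly downward unless they come from $\cals_\lambda$. So those from $\cals_\lambda$ generate all horizontal vectors. Thus each point of $\pi(\cals_\lambda)$ is interior to $P$, whence $P$ is open and $\cals_\lambda$ is infinite. But $P=\pi(C_\lambda)$ by Proposition \ref{structure}(1), and this is closed by Lemma \ref{shadow}. So $P=\RR^{n-1}$.
\end{proof}

\begin{example}
Take any family of disjoint open horoballs. Let $\cals$ be a locally finite subset of their complement that comes within a bounded distance of every point of the complement, and whose intersection with each bounding horosphere lies in no Euclidean half-space. Any horoball whose interior misses $\cals$ contains a concentric one lying in a member of the family. So the only supporting horospheres are the given ones, and Theorem \ref{space} applies, although $\cals$ need have no symmetry.
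\end{example}

\section{Tessellating orbifolds}\label{orbifolds}

In this section $\Gamma<\Isom(\HH^n)$ is discrete and $\cals$ is co-finite for $\Gamma$. Then $\cals$ is locally finite and $\Lambda$ is the limit set of $\Gamma$. We write $N=N(\cals)$.

\subsection{Cusps and geometrical finiteness}
A limit point $\lambda$ is \textit{conical} if a sequence in some orbit converges to it within a bounded distance of a geodesic ray. Every orbit then has unbounded height in the $\lambda$-model. It is \textit{bounded parabolic} if its stabilizer $\Gamma_\lambda$ is infinite, preserves heights, and acts cocompactly on $\Lambda-\{\lambda\}$. The group $\Gamma$ is \textit{geometrically finite} if every limit point is of one of these types. This is the Beardon--Maskit definition, shown in \cite{Bow} to agree with the other usual ones. We use the following standard results; see \cite{Bow} and \cite[Chs.~5 and 12]{Rat}.

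\begin{fact}\label{standard}\
\begin{enumerate}
\item A discrete group of Euclidean isometries has a finitely generated free abelian subgroup of finite index. It acts cocompactly on some invariant affine subspace $A$, and a subgroup of finite index acts on $A$ by translations.
\item The fixed point of a parabolic element of $\Gamma$ is a limit point and is not conical.
\item Lattices are exactly the geometrically finite groups whose limit set is the whole sphere. For $n=2$, geometrical finiteness is equivalent to finite generation.
\end{enumerate}
\end{fact}

For a bounded parabolic point $\lambda$ let $A_\lambda\subset\RR^{n-1}$ be a subspace as in (1) for $\Gamma_\lambda$, and $\vec A_\lambda\neq 0$ the parallel linear subspace. Then $\Lambda-\{\lambda\}$ lies within a bounded distance of $A_\lambda$.

\begin{lemma}\label{cusp}
If $\lambda$ is bounded parabolic, then in the $\lambda$-model $\cals$ lies within a bounded Euclidean distance of $A_\lambda\times\{0\}$. Hence $\pi(N)$ lies within a bounded distance of $A_\lambda$, and for each $\epsilon>0$ the points of $\cals$ of height at least $\epsilon$ form finitely many $\Gamma_\lambda$-orbits.
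\end{lemma}

\begin{proof}
If $\Lambda=\{\lambda\}$ then $\Gamma=\Gamma_\lambda$ and this is clear. Otherwise each $(x,t)\in\cals$ is within a uniform hyperbolic distance of a geodesic with both ends in $\Lambda$. Such geodesics project into a bounded neighborhood of $A_\lambda$, so the distance from $x$ to $A_\lambda$ is $O(1+t)$. Moving the point by $\Gamma_\lambda$, we may arrange that $|x|=O(1+t)$. If the heights were unbounded then $\lambda$ would be conical, contrary to Fact \ref{standard}(2). This proves the first assertion. The others follow by convexity and by cocompactness on $A_\lambda$.
\end{proof}

\begin{lemma}\label{deep}
Suppose that every limit point that is the center of a supporting horosphere is bounded parabolic. (This holds if $\Gamma$ is geometrically finite.)
\begin{enumerate}[\rm(1)]
\item If $y_i\in N$ and $d(y_i,\cals)\to\infty$, then there are $g_i\in\Gamma$ and a bounded parabolic point $\mu$ such that, along a subsequence, the height of $g_iy_i$ in the $\mu$-model tends to $\infty$.
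\item There is $R$ such that every geodesic with both ends in $\Lambda$ has distance less than $R$ from $\cals$.
\end{enumerate}
\end{lemma}

\begin{proof}
After translating and passing to a subsequence, a fixed $s$ is a nearest point of $\cals$ to each $y_i$, and $y_i\to\mu\in\Lambda$. The inequalities $\ip{s'-s}{y_i}\geq0$ give $\ip{s'-s}\mu\geq0$ for all $s'\in\cals$. So the horosphere through $s$ centered at $\mu$ supports $\cals$, and $\mu$ is bounded parabolic. The points of $\Gamma_\mu s$ have equal height, so $\pi(s)$ is a nearest point of $\pi(\Gamma_\mu s)$ to $\pi(y_i)$. By Lemma \ref{cusp}, $\pi(y_i)$ is bounded. Since $y_i\to\mu$, this proves (1).

If (2) fails, take geodesics whose distances from $\cals$ tend to $\infty$ and apply (1) to a point on each. Each translated geodesic has an end other than $\mu$, so eventually it contains a point of height $1$. By Lemma \ref{cusp} such points of $N$ lie within a bounded distance of $\Gamma_\mu s$, a contradiction.
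\end{proof}

\subsection{Consequences of finiteness at the vertices}
Suppose every $T_s$ is finitely generated. A set $\cals_u$ containing $s$ is determined by the face $T_s\cap u^\perp$, so the pairs $(s,\cals_u)$ with $s\in\cals_u$ fall into finitely many $\Gamma$-orbits. We record this as follows.

\begin{remark}\label{orbits}
If every $T_s$ is finitely generated, there are finitely many orbits of sets $\cals_u$, and each is co-finite for its stabilizer in $\Gamma$.
\end{remark}

\begin{proposition}\label{GF}
If every $T_s$ is finitely generated then $\Gamma$ is geometrically finite.
\end{proposition}

\begin{proof}
Let $\Pi$ be the set of light-like supporting vectors that represent limit points. Fix $\mu\in\Pi$ and use the $\mu$-model, in which $\cals_\mu$ is the set of points of $\cals$ of maximal height $1$. Since $\cals$ accumulates at $\mu$, some horizontal unit vector $v$ is a limit of directions of points of $\cals$. For every $s\in\cals_\mu$ it lies in the closed cone $E_\mu(s)$, hence in the cone generated by the horizontal generators. So no point of $\cals_\mu$ maximizes the dot product with $v$, and $\cals_\mu$ is infinite. Its only limit point is $\mu$. The group $\Gamma_\mu$ preserves the maximal height of $\cals$, hence all heights, and is the stabilizer of $\cals_\mu$. By Remark \ref{orbits} it has finitely many orbits in $\cals_\mu$, and $\Pi$ has finitely many $\Gamma$-orbits.

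Let $(x',0)\in\Lambda-\{\mu\}$, and let $s=(x,1)\in\cals_\mu$ minimize $|x'-x|$. Choose a finite generating set $\{v_j\}$ for $E_\mu(s)$ from its defining generators. By Lemma \ref{cones},
$$(x'-x,-1)=\sum a_jv_j,\qquad a_j\geq0,\quad\sum a_j=O(1+|x'-x|).$$
The non-horizontal $v_j$ point downward, so their coefficients are bounded. A horizontal $v_j$ joins $s$ to a point of $\cals_\mu$, so $(x'-x)\cdot v_j\leq|v_j|^2/2$ by the choice of $s$. Taking the dot product with $(x'-x,0)$ gives $|x'-x|^2=O(1+|x'-x|)$. There are finitely many orbits of pairs $(s,\mu)$, so $|x'-x|\leq c$ for a uniform constant $c$. Hence $\mu$ is bounded parabolic, and Lemma \ref{deep} applies.

If $(x',0)$ represents $\mu'\in\Pi$ then $B_{\mu'}$ has Euclidean diameter at most $c^2+1$, since its interior misses $s$. So for $\epsilon^2(c^2+1)<1$ the open horoballs $\{\ip\cdot\mu<\epsilon\}$, $\mu\in\Pi$, are pairwise disjoint. By Lemma \ref{deep}(1) they cover all points of $N$ far enough from $\cals$. Now let $\lambda\in\Lambda$ be non-conical. Along a ray in $N$ ending at $\lambda$ the distance to $\cals$ tends to $\infty$, so the ray eventually stays in one of these horoballs. Then $\lambda$ is its center, and is bounded parabolic.
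\end{proof}

\begin{proposition}\label{no rays}
If every $T_s$ is finitely generated then $\cals$ has finite type.
\end{proposition}

\begin{proof}
Fix $\lambda\in\Lambda$, and let $V$ be the set of $s\in\cals$ for which the closed cone $E_\lambda(s)$ contains no line. These are the points of $\cals$ that are extreme in $\Omega_\lambda$. By Theorem \ref{criterion} we must show that $V$ is empty. If $\lambda$ is bounded parabolic, then the vectors from $s$ to $\Gamma_\lambda s$ have limiting directions filling $\vec A_\lambda$, so $\vec A_\lambda\subset E_\lambda(s)$ and we are done. By Proposition \ref{GF} we may assume $\lambda$ is conical.

Suppose $s\in V$. Since $\cals$ has unbounded height, an extreme ray of $E_\lambda(s)$ points strictly upward. Let $\ell$ be the Euclidean ray from $s$ in this direction. Then $\Omega_\lambda\cap\ell$ is an extreme subset of $\Omega_\lambda$ with more than one point, and it equals $\co(\cals\cap\ell)$. The preimage of the extreme ray in $T_s$ is a face that does not contain $s$. So it is $T_s\cap u^\perp$ for a supporting vector $u$, and $\cals\cap\ell=\cals_u$.

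If $\cals_u$ were infinite, its stabilizer would fix its limit point $\lambda$ and therefore its lowest point $s$. The stabilizer would then be finite, contrary to Remark \ref{orbits}. So $\cals\cap\ell$ has a highest point. This point is extreme in $\Omega_\lambda$ and higher than $s$. It follows that $V$ contains points of infinitely many heights.

On the other hand, there are finitely many $\Gamma$-orbits of pairs consisting of a point $s\in\cals$ and an extreme ray of $T_s$. By Lemma \ref{local}(2), $V$ has finitely many $\Gamma_\lambda$-orbits. So some $g\in\Gamma_\lambda$ increases heights. Put its other fixed point, a limit point, at the origin of $\RR^n$. Then $g(z)=\rho Oz$ with $\rho>1$ and $O$ orthogonal. The cone $E_\lambda(s)$ contains the Euclidean vectors $-s$ and $O^ks-\rho^{-k}s$ for all $k$. Letting $k\to\infty$ along a sequence with $O^k\to I$ shows that it contains $s$ as well. This contradicts $s\in V$.
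\end{proof}

For the next three results we may assume that $\cals$ lies in no hyperplane, so that $N$ has non-empty interior. Indeed $\Gamma$ preserves the smallest totally geodesic subspace containing $\cals$, and acts on it discretely with finite kernel. Passing to that subspace does not change the cones $T_s$, the sets $\cals_u$, the types of the limit points, or whether $N$ is a polyhedron. The proofs are valid for all $n\geq1$, and the case of a single point is trivial.

\begin{lemma}\label{walls}
If $\Gamma$ is geometrically finite and $N$ is locally polyhedral then $N$ is a polyhedron.
\end{lemma}

\begin{proof}
By Lemma \ref{hulls} each face of $N$ contains a point of $\cals$ or a geodesic with both ends in $\Lambda$. By Lemma \ref{deep}(2) and local finiteness of the faces, they fall into finitely many orbits. So do the pairs consisting of a face and a facet that contains it.

Let $G$ be a facet with normal $w$, let $x\in N-G$, and let $p$ be the nearest point of $G$ to $x$. Write $x=(\cosh d)p+(\sinh d)v$, with $d=d(x,G)$ and $v$ a unit tangent vector at $p$. Then $v$ belongs to the compact set of unit vectors that are tangent to $N$ at $p$ and make an angle at least $\pi/2$ with every vector tangent to $G$. This set misses $w^\perp$, since a vector in $w^\perp$ tangent to $N$ is tangent to $G$. So $\ip\cdot w$ has a positive lower bound $\kappa$ on it. Up to isometry the configuration depends only on $G$ and on the face that has $p$ in its relative interior. So $\kappa$ can be chosen uniformly, and
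$$\sinh d(x,w^\perp)=\ip xw\geq\kappa\sinh d(x,G)\qquad\text{for all }x\in N.$$
Local finiteness of the facets thus implies local finiteness of their hyperplanes.
\end{proof}

\begin{proposition}\label{necessity}
If $\cals$ has finite type then its Delaunay cells are locally finite in $\HH^n$, and $N$ is a polyhedron.
\end{proposition}

\begin{proof}
There are finitely many orbits of cells. If local finiteness fails, then infinitely many distinct translates $g_iC_u$ of one cell come within a fixed distance $R$ of some $s\in\cals$. Each vertex is in finitely many cells, so $d(s,g_i\cals_u)\to\infty$. We obtain points $y_i\in C_u$ with $d(y_i,\cals)\leq R$ and $d(y_i,\cals_u)\to\infty$.

The set $\cals_u$ has finite type and is co-finite for its stabilizer $\Gamma'$. So $\Gamma'$ is geometrically finite by Proposition \ref{GF}. By Lemma \ref{deep}(1) we may assume, after translating by $\Gamma'$, that the heights of the $y_i$ tend to $\infty$ in the $\mu$-model for a parabolic fixed point $\mu$ of $\Gamma'$. Then $\cals$ has unbounded height in that model. But $\Gamma$ is also geometrically finite, so $\mu$ is bounded parabolic for $\Gamma$ by Fact \ref{standard}(2). This contradicts Lemma \ref{cusp}.

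It follows that $N$ is the union of the closures of the cells. By Proposition \ref{structure}, a point of $\partial N$ lies either in a cell of dimension less than $n$ or in $\overline{C_u}\cap u^\perp$ for some cell $C_u$. So $\partial N$ is locally contained in finitely many hyperplanes, and Lemma \ref{walls} completes the proof.
\end{proof}

\subsection{Polyhedral hulls}
For the converse we use Dickson's lemma \cite{Dickson}: every subset $X$ of $\mathbb{N}^k$ has a finite subset $X_0$ such that each point of $X$ is coordinatewise at least as large as some point of $X_0$.

\begin{proposition}\label{sufficiency}
If $\Gamma$ is geometrically finite and $N$ is a polyhedron then $\cals$ has finite type. If moreover $\cals$ lies in no hyperplane, then the stabilizer of each bounded parabolic point has a finite-index subgroup of translations.
\end{proposition}

\begin{proof}
Let $W$ be the $\Gamma$-invariant set of normals to facets of $N$. The hyperplanes $w^\perp$ are locally finite and $\cals$ is co-finite. So the numbers $\ip sw$, for $s\in\cals$ and $w\in W$, form a locally finite subset of $[0,\infty)$. Fix $s\in\cals$ and $\lambda\in\Lambda$. With $W_\lambda$ as in Lemma \ref{shadow}, put $W'=W_\lambda$ if $\lambda$ is conical and $W'=W_\lambda\cup\{\lambda\}$ otherwise. Let
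$$Q=\{v\in\RR^{n+1}\,|\,\ip vw\geq0\text{ for all }w\in W'\}.$$
We claim that $W'$ is finite, that $Q\subset T_s+\RR\lambda$, and that $Q/\RR\lambda$ contains a line. Since $\cone N\subset T_s$, Lemma \ref{shadow} already gives
\begin{equation}\label{upper}
\{v\in Q\,|\,\ip v\lambda>0\}\subset T_s+\RR\lambda.
\end{equation}

Suppose first that $\lambda$ is conical. Take $p_i\to\lambda$ on a geodesic ray, and $g_i\in\Gamma$ with $d(p_i,g_is)\leq R$. For $w\in W_\lambda$ we have $d(p_i,w^\perp)\to0$. So $g_i^{-1}w$ eventually belongs to the finite set of normals in $W$ whose hyperplanes come within $R+1$ of $s$. Every finite subset of $W_\lambda$ thus injects into that set, so $W_\lambda$ is finite. Pass to a subsequence along which $g_i^{-1}w$ is constant for each $w\in W_\lambda$. Then $h_i=g_ig_1^{-1}$ fixes each such $w$, and the height of $h_is$ tends to $\infty$. For large $i$, the vector $z=h_is-s\in T_s$ therefore satisfies
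$$\ip z\lambda<0,\qquad\ip zw=0\quad\text{for all }w\in W_\lambda.$$
For $v\in Q$ and large $m$, (\ref{upper}) applies to $v-mz$. Hence $v\in T_s+\RR\lambda$. Also $\pm z\in Q$ and $z\notin\RR\lambda$, so the claim holds in this case.

Suppose next that $\lambda$ is bounded parabolic. By Lemma \ref{cusp}, $\pi(N)$ is at finite Hausdorff distance from $A_\lambda$. Each $f_w$, $w\in W_\lambda$, is non-negative on $\pi(N)$ and so is constant in the directions of $\vec A_\lambda$. It also vanishes somewhere on $\pi(N)$. So all the vertical hyperplanes $w^\perp$ meet one compact set, and $W_\lambda$ is finite. By Lemma \ref{shadow}, $\pi(N)=\bigcap\{f_w\geq0\}$. Hence a vector on which the linear part of every $f_w$ is non-negative lies in $\vec A_\lambda$. This says that the map of Lemma \ref{local}(1) takes $Q\cap\lambda^\perp$ onto $\vec A_\lambda$.

A finite-index subgroup $\Gamma'<\Gamma_\lambda$ fixes each $w\in W_\lambda$, hence each $f_w$. So $gx-x\in\vec A_\lambda$ for all $g\in\Gamma'$ and $x\in\RR^{n-1}$. That is, $\Gamma'$ acts trivially on the directions normal to $A_\lambda$. By Fact \ref{standard}(1), a further finite-index subgroup consists of translations by a lattice in $\vec A_\lambda$. This proves the proposition's second assertion, and shows that $\vec A_\lambda\subset E_\lambda(s)$. With (\ref{upper}) this proves the claim.

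In both cases $Q$ contains $s$, $\Lambda$ and $\RR\lambda$, so the claim gives
$$T_s+\RR\lambda=Q+\cone(\cals-s).$$
Each $w\in W'$ takes a locally finite set of non-negative values on $\cals$. (For $w=\lambda$ this follows from Lemma \ref{cusp}.) By Dickson's lemma there are $s_1,\dots,s_k\in\cals$ such that each $s'\in\cals$ has $s'-s_j\in Q$ for some $j$. Therefore
$$T_s+\RR\lambda=Q+\cone\{s_1-s,\dots,s_k-s\}.$$
So $E_\lambda(s)$ is finitely generated and contains a line, and Theorem \ref{criterion} applies.
\end{proof}

\begin{theorem}\label{groups}\GroupText\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (b) holds then each $T_s$ is finitely generated by Lemma \ref{local}(4), and Propositions \ref{GF}, \ref{no rays} and \ref{necessity} give (c). If (c) holds then $\cals$ has finite type by Proposition \ref{sufficiency}, and Proposition \ref{necessity} gives (a).

Assertions (1) and (2) follow from Proposition \ref{structure} and Remark \ref{orbits}. The vertex set $\cals_u$ of a cell has finite type and is co-finite for the cell's stabilizer. So Propositions \ref{GF} and \ref{necessity} apply to it, and with Proposition \ref{structure}(4) they give (3). For (4), a parabolic fixed point $\lambda$ is bounded parabolic, so by Lemma \ref{cusp} the heights of $\cals$ attain a maximum. The set of highest points is invariant under the infinite group $\Gamma_\lambda$.
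\end{proof}

\section{Good groups and bad groups}\label{examples}

We first recover \cite[Theorem 6.23]{DeB}, allowing torsion, and add a converse.

\begin{corollary}\label{lattices}
A non-empty, locally finite set $\cals$ invariant under a lattice $\Gamma<\Isom(\HH^n)$ satisfies the conditions of Theorem \ref{space}. Every supporting horosphere is centered at a parabolic fixed point $\lambda$, and its cell is $\Gamma_\lambda$-invariant. There is exactly one at each parabolic fixed point that is the center of a horoball disjoint from $\cals$.

Conversely, if a co-finite set for a discrete group $\Gamma$ satisfies the conditions of Theorem \ref{space} then $\Gamma$ is a lattice.
\end{corollary}

\begin{proof}
The center $\lambda$ of a supporting horosphere $\Sigma$ is not conical. By Fact \ref{standard}(3) it is bounded parabolic, and $\Gamma_\lambda$ acts cocompactly on $\Sigma$. So $\Sigma\cap\cals$ lies in no Euclidean half-space, and its convex hull is $\Sigma$. If $\cals$ has bounded height at a parabolic fixed point, then the maximal height is attained by cocompactness and local finiteness. For the converse, $\Gamma$ is geometrically finite by Theorem \ref{groups}, and its limit set is the whole sphere by Lemma \ref{hulls}.
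\end{proof}

\begin{corollary}
For $n=2$, the Delaunay tessellation of a co-finite set is locally finite if and only if $\Gamma$ is finitely generated.
\end{corollary}

\begin{proof}
In the Klein model the extreme points of the closure of $N$ lie in $\cals\cup\Lambda$, so they do not accumulate in $\HH^2$. A boundary arc without extreme points is a segment. So $N$ is locally polyhedral, or else an interval in a geodesic. Now apply Fact \ref{standard}(3), Lemma \ref{walls} and Theorem \ref{groups}.
\end{proof}

\begin{theorem}\label{existence}\ExistText\end{theorem}

\begin{proof}
That (a) implies (b) follows from Theorem \ref{groups} and Proposition \ref{sufficiency}. That (c) implies (a) is clear. Assume (b), and fix $o\in\HH^n$. Let $R$ be supplied by Lemma \ref{deep}(2) for the orbit $\Gamma o$. Choose a finite set whose convex hull contains the ball of radius $R$ about $o$, and let $\cals_0$ be the union of its $\Gamma$-translates. Let $\cals\supset\cals_0$ be co-finite. Every geodesic with both ends in $\Lambda$ meets the interior of $N$. Therefore:
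\begin{equation}\label{one point}
\text{a hyperplane with $\cals$ on one side has at most one ideal point in $\Lambda$.}
\end{equation}
We verify Theorem \ref{criterion}(c) for $s\in\cals$ and $\lambda\in\Lambda$.

Let $\lambda$ be conical, and suppose it is an ideal point of a hyperplane as in (\ref{one point}). Take a ray to $\lambda$ in that hyperplane, and $g_i\in\Gamma$ with $g_io\to\lambda$ within a bounded distance of the ray. The images of the ray under $g_i^{-1}$ subconverge to a geodesic with both ends in $\Lambda$. The images of the hyperplane subconverge to one that contains this geodesic and has $\cals$ on one side, contrary to (\ref{one point}). So no space-like vector in $\lambda^\perp$ is non-negative on $T_s$. Neither is $-\lambda$, nor is $\lambda$, since $\cals$ has unbounded height. Thus $E_\lambda(s)=\RR^n$.

Let $\lambda$ be bounded parabolic. By (b) and Fact \ref{standard}(1), a finite-index subgroup of $\Gamma_\lambda$ consists of translations by a lattice in $\vec A_\lambda$. So $E_\lambda(s)$ contains $\vec A_\lambda$, and hence a line. Let $Y$ and $L$ be the images of $\pi(\cals)$ and $\Lambda-\{\lambda\}$ in $\RR^{n-1}/\vec A_\lambda$. Then $L$ is compact. By Lemma \ref{cusp}, $Y$ is bounded and accumulates only on $L$. So $P=\co(Y\cup L)$ is compact. By (\ref{one point}) applied to vertical hyperplanes, $L$ misses $\partial P$. Hence $P$ is a polytope with vertices in $Y$.

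Choose a point of $\cals$ over each vertex of $P$, and let $\epsilon$ be the least of their heights. Modulo $\vec A_\lambda$, every point of $\cals\cup(\Lambda-\{\lambda\})$ of height less than $\epsilon$ lies vertically below a convex combination of the chosen points. By Lemma \ref{cusp}, the points of height at least $\epsilon$ are finite in number modulo $\vec A_\lambda$. So $E_\lambda(s)$ is finitely generated.

Thus $\cals$ has finite type, and Theorem \ref{groups} applies. For each supporting $u$, the set $\Lambda(\cals_u)\subset u^\perp$ has at most one point by (\ref{one point}). By Proposition \ref{structure}(4) every cell is closed, and so is a polyhedron. Their locally finite union $N_0(\cals)$ is closed too.
\end{proof}

\begin{example}\label{bad}
Each of the three obstructions found above occurs.

If $\Gamma$ is the fiber group of a closed hyperbolic $3$-manifold that fibers over the circle, then $N=\HH^3$ is a polyhedron but $\Gamma$ is not geometrically finite. No co-finite set has a locally finite Delaunay tessellation.

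Let $\Gamma$ be a quasi-Fuchsian closed surface group whose bending lamination has a non-closed leaf; such groups exist by \cite{BO}. It is geometrically finite, but the convex hull of $\Lambda$ is not a polyhedron. This hull equals $N$ for every co-finite set $\cals$ that it contains. So each such $\cals$ has a point that lies in infinitely many Delaunay cells. By Theorem \ref{existence}, adding finitely many suitable orbits restores local finiteness.

Finally, in the upper half-space model $\RR\times\mathbb{C}\times(0,\infty)$ of $\HH^4$, let $g(x,z,t)=(x+1,e^{i\theta}z,t)$ with $\theta/\pi$ irrational. Such screw motions are the usual source of geometrically finite groups with infinite-sided Dirichlet domains; see \cite{Bow}. If a discrete group contains $g$, then by Theorem \ref{existence} every co-finite set with a locally finite Delaunay tessellation lies in a hyperplane.
\end{example}

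\end{document}
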